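\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\eps}{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\N{\mathcal{N}}
\def\W{\mathcal{W}}
\def\v{\vec{v}}
\def\tq{\tau^{\mathrm{que}}}
\def\ta{\tau^{\mathrm{ann}}}
\def\tm{\tau^{\min}}

\title{\huge Strict inequality between the quenched and annealed surface tensions in the dilute Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
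We study the Ising, Potts and random-cluster models on $\ZZ^d$, $d\geq 2$, with bounded i.i.d.\ ferromagnetic couplings. By Jensen's inequality, the annealed surface tension is at most the quenched one. Wouts asked whether this inequality is strict, and proved that it is at low temperature for a class of distributions. We prove that it is strict in every dimension and direction, for every non-constant distribution, and at every temperature below the slab percolation threshold, which is conjectured to be the critical temperature. The proof builds on the renormalization of cutsets by which Rossignol and Th\'eret obtained the continuity of the flow constant.\\

\noindent
{\it AMS 2020 subject classifications:} primary 60K35, secondary 82B44, 82B24.

\noindent
{\it Keywords:} Dilute Ising model, random-cluster model, surface tension, strong disorder.

\section{Introduction}

The Ising model with random ferromagnetic couplings describes a magnet with frozen impurities. Huse and Henley \cite{HH} predicted in 1985 that such impurities pin the domain walls, and they proposed the directed polymer as an effective model of a wall in dimension $2$. Polymers now have a rich theory, to which we return in Section \ref{s:about}. Much less is known about the walls of the Ising model itself. They are $(d-1)$-dimensional, they have overhangs and tentacles, and their weight is not a product of local factors. Their surface tension was constructed in 2009 by Wouts \cite{W09}, who also related it, at low temperature, to the flow constant of first passage percolation.

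Take a large cylinder of material and impose opposite spins on the two halves of its boundary. This multiplies the partition function by a factor which is exponentially small in the area of the cross-section. The rate of decay for a typical sample is the quenched surface tension. If the factor is first averaged over the samples, the rate is the annealed surface tension. The second rate is smaller than the first when the average is carried by exceptional samples, which offer a favourable location to the interface. Wouts singled out the strict inequality as an important question, and established it at sufficiently low temperature under a percolation condition on the couplings. Our main result, Theorem \ref{t:main}, proves it for all non-constant couplings, in the whole range of temperatures where his theory of phase coexistence applies. In particular, however weak the disorder and however large the dimension, the interface has no phase in which the two rates agree.

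We draw two consequences. The rate function of the lower deviations of the surface tension has zero slope at the quenched value (Corollary \ref{c:rate}). Under the averaged measure, the interface is pinned by the medium (Corollary \ref{c:pin}).

Section \ref{s:def} contains the definitions, the earlier results, our statements and the strategy. In Section \ref{s:loc} we locate a positive fraction of the interface at a small entropic cost. In Section \ref{s:tilt} we measure the effect of a small change of the law of the couplings at that location. The two estimates are combined in Section \ref{s:end}.

\section{Definitions, background and main results}
\label{s:def}

\subsection{Definition of the surface tensions}

Fix $d\geq 2$, $q\geq 1$, $\beta>0$ and a probability measure $G$ on $[0,1]$. The edges of $\ZZ^d$ carry i.i.d.\ couplings $J=(J_e)$ with distribution $G$. We write $\PP$ and $\EE$ for their law and expectation. A configuration $\omega$ declares each edge open ($\omega_e=1$) or closed ($\omega_e=0$). Given a finite set of edges $E$ and a configuration $\pi$ outside $E$, the random-cluster measure $\Phi_E^{J,\pi}$ is carried by the configurations equal to $\pi$ outside $E$. It gives to $\omega$ a probability proportional to
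$$ q^{\mathrm{cl}(\omega)}\prod_{e\in E}\big(e^{\beta J_e}-1\big)^{\omega_e}\,, $$
where $\mathrm{cl}(\omega)$ counts the open clusters containing an endpoint of an edge of $E$. The free and wired boundary conditions are $\pi=0$ and $\pi=1$. We use three standard properties of these measures, see \cite{Grimmett}.
\begin{itemize}
\item They satisfy the FKG inequality.
\item They are Markov: given the edges outside $E'\subset E$, the law is $\Phi^{J,\pi'}_{E'}$, where $\pi'$ is the configuration observed outside $E'$.
\item The probability of a decreasing event is non-increasing in $J$ and in $\pi$.
\end{itemize}

Let $\v$ be a unit vector, and let $A$ be a $(d-1)$-dimensional unit cube centered at $0$ and normal to $\v$. Put
$$ R_N\,=\,\{Nx+t\v \,:\, x\in A\,,\ |t|\leq N\}\,. $$
Let $V_N$ be the set of points of $\ZZ^d$ in the interior of $R_N$, and $E_N$ the set of edges with both endpoints in $V_N$. The vertices $x\in V_N$ having a neighbor outside $V_N$ are divided into $\partial^+V_N$, where $x\cdot\v\geq 0$, and $\partial^-V_N$, where $x\cdot \v<0$. Let $D_N$ be the event that no open path of $E_N$ joins $\partial^+V_N$ to $\partial^-V_N$. We set
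$$ \Phi_N^J\,=\,\Phi_{E_N}^{J,1}\,,\qquad Z_N\,=\,\Phi_N^J(D_N)\,,\qquad F_N\,=\,-\log Z_N\,. $$
Under $\Phi^J_N$, all the edges outside $E_N$ are open. When $q=2$, $Z_N$ is the ratio of the Ising partition functions with mixed and with plus boundary conditions, for the weight $\exp(\frac\beta2\sum J_{xy}\sigma_x\sigma_y)$. Integer values $q\geq 3$ correspond to the Potts model.

The quenched surface tension and the averaged surface tension of order $\lambda>0$ are
$$ \tq(\v)\,=\,\lim_{N\to\infty}\frac{F_N}{N^{d-1}}\,,\qquad \tau^\lambda(\v)\,=\,\lim_{N\to\infty}\frac{-\log\EE[Z_N^\lambda]}{N^{d-1}}\,. $$
The annealed surface tension is $\ta=\tau^1$. We denote by $J^{\min}$ the minimum of the support of $G$, and by $\tm$ the surface tension for couplings identically equal to $J^{\min}$.

\subsection{Background on the surface tension}

The following facts are gathered in Section 1.3 of \cite{W09}.

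\begin{thm}
\label{t:old}
The limits above exist, the first one in $\PP$-probability, and do not depend on $A$. The function $\tq$ is bounded, and $\lambda\tm\leq\tau^\lambda\leq\lambda\tq$. For $\tau>\tm(\v)$, the limit
$$ I_{\v}(\tau)\,=\,\lim_{N\to\infty}\frac{-\log\PP[F_N\leq \tau N^{d-1}]}{N^{d-1}} $$
exists and is finite. Extend $I_{\v}$ by right-continuity at $\tm(\v)$ and by $+\infty$ below. Then $I_{\v}$ is convex and non-increasing, it vanishes on $[\tq(\v),+\infty[$, and
\begin{equation}
\label{e:legendre}
\tau^\lambda(\v)\,=\,\inf_{\tau\in\RR}\,\{\lambda\tau+I_{\v}(\tau)\}\,.
\end{equation}
\end{thm}

Wouts asks there whether the disorder makes the inequality $\tau^\lambda\leq\lambda\tq$ strict. His partial answer, Corollary 1.14 in \cite{W09}, is to our knowledge the best one available. It involves the threshold $p_c(d)$ of Bernoulli bond percolation.

\begin{thm}
\label{t:oldstrict}
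If $G(]J^{\min},1])>p_c(d)$, then for every $\lambda>0$ there exists $\beta_\lambda<\infty$ such that $\tau^\lambda(\v)<\lambda\tq(\v)$ for all $\beta>\beta_\lambda$ and all $\v$.
\end{thm}

This is obtained by comparing the behavior of the two sides as $\beta\to\infty$, so it gives no information at a prescribed temperature.

Let $\beta_c$ be the critical inverse temperature, and $\hat\beta_c\geq\beta_c$ the threshold for slab percolation under the averaged free measure, as defined in Section 1.2 of \cite{W09}. For $d\geq 3$, slab percolation means that for some $H$ the averaged connection probabilities in $\{1,\dots,n\}^{d-1}\times\{1,\dots,H\}$ are bounded below, uniformly in $n$ and in the two points. For $d=2$, it means that some rectangles of size $n\times o(n)$ are crossed lengthwise with non-vanishing averaged probability. Wouts conjectures that $\hat\beta_c=\beta_c$. For constant couplings, this is a theorem of Grimmett and Marstrand \cite{GM} when $q=1$ and of Bodineau \cite{Bodineau} when $q=2$, see also \cite{Severo}. The hypothesis $\beta>\hat\beta_c$ is the one under which $\tq$ is proved to be positive in \cite{W09}. It gives access to the following extension of Pisztora's coarse graining \cite{Pisztora}, which is Theorem 2.1 in \cite{W08}.

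\begin{thm}
\label{t:cg}
Let $\beta>\hat\beta_c$. There exist $c,C>0$ such that, for every cube $\Lambda$ of large enough side $n$ and every $l\in[C\log n,n]$,
$$ \EE\,\inf_\pi\,\Phi_\Lambda^{J,\pi}\left[\begin{array}{c}\text{some open cluster of $\Lambda$ joins all its faces, and it is}\\ \text{the only open cluster of $\Lambda$ of diameter at least $l$}\end{array}\right]\,\geq\,1-e^{-cl}\,. $$
\end{thm}

\subsection{Main results}

In the three statements below, $d\geq2$, $q\geq1$, $\beta>\hat\beta_c$, and $G$ is not a Dirac mass. The constants depend only on $d,q,\beta$ and $G$.

\begin{thm}
\label{t:main}
For all $0<\theta<\lambda$,
$$ \inf_{\v}\left(\frac{\tau^\theta(\v)}{\theta}-\frac{\tau^\lambda(\v)}{\lambda}\right)\,>\,0\,. $$
In particular, $\tau^\lambda(\v)<\lambda\tq(\v)$ for every $\lambda>0$ and every $\v$, and
$$ \ta(\v)\,<\,\tq(\v)\,. $$
If $d\geq3$, there exists $c>0$ such that for every $\v$ and every $\lambda\in\,]0,1]$,
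\begin{equation}
\label{e:quant}
\tq(\v)-\frac{\tau^\lambda(\v)}{\lambda}\,\geq\,c\,\lambda^{d/(d-2)}\,.
\end{equation}
\end{thm}

\begin{cor}
\label{c:rate}
For every $\v$, we have $\tm(\v)<\tq(\v)$, and $I_{\v}(\tq(\v)-\eps)=o(\eps)$ as $\eps\downarrow0$. If $d\geq3$, then $I_{\v}(\tq(\v)-\eps)\leq C\eps^{2-2/d}$ for $\eps$ small enough.
\end{cor}

For comparison, Theorem 1.7 in \cite{W09} gives the lower bound $c\,\eps^2$ for the Ising model at low temperature when $J^{\min}>0$.

Let $\widehat\PP_N$ be the law with density $Z_N/\EE[Z_N]$ with respect to $\PP$. It is the law of the couplings under the averaged measure conditioned on $D_N$. We write $H(\cdot\,|\,\cdot)$ for the relative entropy.

\begin{cor}
\label{c:pin}
For every $\v$,
$$ \liminf_{N\to\infty}\frac{H(\widehat\PP_N\,|\,\PP)}{N^{d-1}}\,>\,0\qquad\text{and}\qquad\liminf_{N\to\infty}\frac1{N^{d-1}}\,\widehat\EE_N\Bigg[\sum_{e\in E_N}\Big(\frac{\partial F_N}{\partial J_e}\Big)^2\Bigg]\,>\,0\,. $$
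\end{cor}

For $q=2$ and $e=\langle x,y\rangle$, the derivative $\partial F_N/\partial J_e$ equals $\frac\beta2(\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle^\pm)$, and it measures the presence of the interface at $e$. The sum of the squares thus plays the role of the overlap of two independent interfaces in the same medium.

\begin{rem}
We do not treat the range $\beta_c<\beta\leq\hat\beta_c$, which is conjecturally empty. The hypothesis on $\beta$ enters only through the limit \eqref{e:eps} below, so the results hold whenever this limit does.
\end{rem}

\subsection{About directed polymers and the flow constant}
\label{s:about}

For directed polymers, the quenched and annealed free energies differ at all temperatures in transverse dimension $1$ (Comets and Vargas \cite{CV}) and $2$ (Lacoin \cite{Lacoin}). They coincide at high temperature in transverse dimension at least $3$ \cite{IS,Bolthausen}. Lacoin's proof combines fractional moments, a coarse graining of the trajectories and a change of measure, following a method developed for pinning models \cite{DGLT}. We use the same three steps. For polymers they rest on the Markov property and the diffusive scaling of the random walk, and we have no counterpart of these for an Ising interface.

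The substitute comes from maximal flows. To prove the continuity of the flow constant, Rossignol and Th\'eret \cite{RT} must control the effect of a small change of the law of the capacities along a minimal cutset, whose position is random. Their key step (Proposition 3.5 and Lemma 3.6 in \cite{RT}, inspired by Cox and Kesten \cite{CK}) is to cover the cutset by a lattice animal of boxes of side $L$. For a cutset of size of order $N^{d-1}$, there are at most $\exp(CN^{d-1}/L)$ such animals. For large $L$, a union bound then reduces the problem to an estimate in a deterministic region. No regularity of the surface is needed.

Let us compare orders of magnitude in our setting. Suppose that the interface lies in a known region $W$ of volume $LN^{d-1}$, and tilt the law of the couplings in $W$ upwards by $\delta$. One expects the cost of the interface to increase by $\delta N^{d-1}$, whereas the change of measure costs $\delta^2LN^{d-1}$. With $\delta$ a small multiple of $1/L$, the net gain is of order $N^{d-1}/L$. Two issues have to be solved.
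\begin{itemize}
\item[$(i)$] The entropy of the covering of \cite{RT} is of the same order as the gain, and we need it to be much smaller. For $d\geq3$ we keep only boxes that the interface divides into two macroscopic parts, which discards the tentacles. The entropy drops to $(N/L)^{d-1}$. For $d=2$ this is not enough, and we use the fact that a curve of bounded length is nearly straight at most scales. This is done in Proposition \ref{p:loc}.
\item[$(ii)$] The region $W$ then contains only a part of the interface, and the measure is not a product. We must nevertheless show that the tilt has an effect of order $\delta N^{d-1}$. Proposition \ref{p:tilt} does this by an entropy argument. It only requires that the interface be witnessed in $W$ by an unlikely decreasing event.
\end{itemize}

\subsection{More notations}

Distances and diameters are taken in the supremum norm $\|\cdot\|$, and $|S|$ is the cardinality of $S$. For $V\subset\ZZ^d$, $E(V)$ is the set of edges with both endpoints in $V$. A set is $*$-connected if it is connected for the relation $\|x-y\|=1$. We write $c_d$ for constants depending only on $d$, whose value may vary. There are at most $c_d^M$ $*$-connected sets of $M$ points containing a given point.

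Let $B$ be a decreasing event depending only on a finite set of edges $W$. Let $\Phi$ be either $\Phi_N^J$, or $\Phi^{J,0}_E$ with $E\supset W$. The Markov property and monotonicity give
\begin{equation}
\label{e:free}
\Phi(B\,|\,\omega_e,\ e\notin W)\,\leq\,\Phi_W^{J,0}(B)\,.
\end{equation}
For $\Phi=\Phi_N^J$ this does not require $W\subset E_N$. Indeed, one can condition $\Phi^{J,0}_W$ on the edges of $W\setminus E_N$, and compare with the case where they are all open. Since the couplings are independent, it follows that for decreasing events $B_j$ depending on disjoint sets $W_j$,
\begin{equation}
\label{e:prod}
\EE\,\Phi\Big(\bigcap_jB_j\Big)\,\leq\,\prod_j\EE\,\Phi^{J,0}_{W_j}(B_j)\,.
\end{equation}

We use three classical properties of the relative entropy of probability measures $\mu,\nu$. First, for every bounded $\varphi\geq0$,
\begin{equation}
\label{e:var}
-\log\nu(\varphi)\,\leq\,\mu(-\log\varphi)+H(\mu\,|\,\nu)\,,
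\end{equation}
with equality if $d\mu/d\nu$ is proportional to $\varphi$. Second, let $\nu=\bigotimes_e\nu_e$, let $\mu_W$ and $\nu_W$ be the marginals on a finite set $W$ of coordinates, and let $\mu^e$ be the conditional law of the coordinate $e$ given all the others. The chain rule and convexity give
\begin{equation}
\label{e:tensor}
H(\mu_W\,|\,\nu_W)\,\leq\,\sum_{e\in W}\mu\big(H(\mu^e\,|\,\nu_e)\big)\,.
\end{equation}
Third, if $d\mu/d\nu$ is proportional to $e^h$ and $\sup h-\inf h\leq s$, then
\begin{equation}
\label{e:osc}
H(\mu\,|\,\nu)\,\leq\,\min(s,s^2/8)\,.
\end{equation}

\section{Localization of the interface}
\label{s:loc}

The goal of this section is the following covering of the event $D_N$.

\begin{prop}
\label{p:loc}
Let $\beta>\hat\beta_c$. There exists $c_1>0$ with the following property. For every $K\geq1$ there exists $C_1$, and for every $\eta\in\,]0,1]$ there exists a finite set $\LL$ of positive integers, such that the following holds for every $\v$ and all $N$ large enough. There are an event $\N$ and, for each $L\in\LL$, a family $\W_L$ of pairs $(W,B)$, where $W$ is a finite set of edges and $B$ is a decreasing event depending only on $W$, such that
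\begin{itemize}
\item[$(a)$] $\Phi_N^J$-a.s., if $D_N$ occurs, then $\N$ or one of the events $B$ occurs;
\item[$(b)$] $\EE\,\Phi_N^J(\N)\leq e^{-KN^{d-1}}$;
\item[$(c)$] every $(W,B)\in\W_L$ satisfies $|W|\leq C_1LN^{d-1}$ and $\EE\,\Phi_W^{J,0}(B)\leq e^{-c_1N^{d-1}}$;
\item[$(d)$] $|\W_L|\leq\exp(\eta N^{d-1}/L)$.
\end{itemize}
If $d\geq3$, one can take $\max\LL\leq C_2\,\eta^{-1/(d-2)}$, where $C_2$ depends on $K$ but not on $\eta$.
\end{prop}

\subsection{Properties of the coarse graining}

We work with two scales. Let $\ell\geq4$ be an integer. With each \emph{site} $x\in\ZZ^d$ we associate its \emph{cell} and the enlargements of this cell,
$$ \Lambda(x)\,=\,(\ell x+[0,\ell[^d)\cap\ZZ^d\,,\qquad\Lambda_j(x)\,=\,\bigcup_{\|y-x\|\leq j}\Lambda(y)\,. $$
A \emph{long path} is an open path of diameter at least $\ell/4$. The site $x$ is \emph{good} if $\Lambda(x)$ contains a long path, and all the long paths contained in $\Lambda_1(x)$ are connected by open paths inside $\Lambda_2(x)$. Otherwise it is \emph{bad}. If $x$ and $y$ are good and $\|x-y\|=1$, the long paths of their cells are connected inside $\Lambda_2(x)$. Put
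$$ h_x(J)\,=\,\sup_\pi\Phi^{J,\pi}_{E(\Lambda_2(x))}(x\text{ is bad})\,,\qquad\eps(\ell)\,=\,\EE[h_x]\,. $$
Apply Theorem \ref{t:cg}, with $l=\lfloor\ell/4\rfloor$, to two cubes concentric with $\Lambda(x)$ and of sides about $\ell/2$ and $4\ell$. By the Markov property,
\begin{equation}
\label{e:eps}
\lim_{\ell\to\infty}\eps(\ell)\,=\,0\,.
\end{equation}

\begin{lem}
\label{l:dom}
Let $p<1$. If $\ell$ is large enough, then for every $E$ and $\pi$, under $\EE\,\Phi_E^{J,\pi}$, the good sites among those satisfying $E(\Lambda_2(x))\subset E$ stochastically dominate a Bernoulli site percolation of parameter $p$.
\end{lem}

\begin{proof}
Call $x$ favourable if $h_x\leq\sqrt{\eps(\ell)}$. This has $\PP$-probability at least $1-\sqrt{\eps(\ell)}$, independently of the sites at distance at least $5$. Given $J$ and the states of the sites at distance at least $5$, the site $x$ is good or unfavourable with probability at least $1-\sqrt{\eps(\ell)}$. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, the favourable sites dominate a Bernoulli field of parameter $p'$, where $p'\to1$ as $\ell\to\infty$. So do, given $J$, the sites that are good or unfavourable. Hence the good sites dominate a Bernoulli field of parameter $p'^2$.
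\end{proof}

The second scale is $L=k\ell$, for an integer $k\geq8$. The \emph{block} $i\in\ZZ^d$ consists of the $k^d$ sites $x$ such that $\lfloor x/k\rfloor=i$. Let $Q(i)$ be the union of their cells, and $Q_j(i)=\bigcup_{\|i'-i\|\leq j}Q(i')$. All our pairs $(W,B)$ will be built as follows.

\begin{lem}
\label{l:pairs}
Let $c_3,c_4,C_3>0$ and $c_1=5^{-d}c_3c_4/2$. Suppose that $L^{d-1}\geq C_3/c_1$, and that for each $i$ we are given a decreasing event $B_i$, depending only on $E(Q_2(i))$, with
\begin{equation}
\label{e:local}
\EE\,\Phi^{J,0}_{E(Q_2(i))}(B_i)\,\leq\,e^{-c_3L^{d-1}}\,.
\end{equation}
For a set $\Gamma$ of at most $C_3(N/L)^{d-1}$ blocks, define
$$ W(\Gamma)=\bigcup_{i\in\Gamma}E(Q_2(i))\,,\qquad B(\Gamma)=\big\{\text{at least $c_4(N/L)^{d-1}$ of the events $B_i$, $i\in\Gamma$, occur}\big\}\,. $$
Then $(W(\Gamma),B(\Gamma))$ satisfies condition $(c)$ of Proposition \ref{p:loc}, with $C_1=d\,5^dC_3$.
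\end{lem}

\begin{proof}
We have $|W(\Gamma)|\leq d(5L)^d|\Gamma|\leq C_1LN^{d-1}$. Any set of $t$ blocks contains at least $5^{-d}t$ blocks at mutual distance at least $5$, and their sets $Q_2(i)$ are disjoint. By \eqref{e:prod} and a union bound over the subsets of $\Gamma$, the averaged probability of $B(\Gamma)$ is at most $2^{|\Gamma|}\exp(-2c_1N^{d-1})$. Finally $|\Gamma|\leq c_1N^{d-1}$.
\end{proof}

By symmetry of the lattice, we may assume that $v_d\geq1/\sqrt d$. Put $a=1/(8d)$ and consider the column
$$ \C\,=\,\{z\in\ZZ^d\,:\,|z_j|\leq aN\text{ for all }j<d\}\,. $$
Let $U_0$ consist of the vertices joined to $\partial^+V_N$ by an open path of $E_N$, together with the vertices $z\notin V_N$ such that $z\cdot\v\geq0$. A vertex $z\in\C$ with $|z_d|\geq2dN$ lies outside $V_N$, and belongs to $U_0$ if and only if $z_d>0$.

\begin{lem}
\label{l:column}
For $N$ large, on $D_N$, every edge of $E(\C)$ with exactly one endpoint in $U_0$ belongs to $E_N$ and is closed.
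\end{lem}

\begin{proof}
For the edges of $E_N$ this follows from the definition of $U_0$. If $z\in\C$ and $|z\cdot\v|\leq1$, then $|z_d|\leq\sqrt d+adN$. Hence $\|z\|_2<N/2$ and $z\in V_N$. An edge of $E(\C)\setminus E_N$ therefore has an endpoint $z\notin V_N$ with $|z\cdot\v|>1$. Its other endpoint is on the same side of the hyperplane $\v^\perp$, and lies either outside $V_N$ or in $\partial^\pm V_N$. On $D_N$, the set $U_0$ contains $\partial^+V_N$ and avoids $\partial^-V_N$. So the two endpoints are both in $U_0$ or both outside it.
\end{proof}

\subsection{Proof of the localization I: case $d\geq3$}

We need two results of Deuschel and Pisztora \cite{DP} (Theorem 1.1 and Lemma 2.1; for the second one see also \cite{Timar}).
\begin{itemize}
\item For every $\delta_0>0$ and every $p$ close enough to $1$, there exists $c>0$ such that, for $n$ large, Bernoulli site percolation in a cube of side $n$ has a cluster of at least $(1-\delta_0)n^d$ sites with probability at least $1-e^{-cn^{d-1}}$.
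\item If a rectangular box of $\ZZ^d$ is partitioned into two connected sets, then the points of one set that have a neighbor in the other form a $*$-connected set.
\end{itemize}
Fix $p$ such that the first result holds with $\delta_0=3^{-d}/5$ and such that
\begin{equation}
\label{e:p}
2(1-p)^{3^{-d}/8}\,\leq\,e^{-1}\,.
\end{equation}
Then fix $\ell$ by Lemma \ref{l:dom}. The integer $k$ will be large, and $N$ large given $k$. The labelling of blocks used below is in the spirit of the $L^1$ theory of phase coexistence, see \cite{CP}.

\paragraph{The local events.} Let $B_i$ be the event that there exists $U\subset Q_2(i)$ such that
\begin{itemize}
\item every edge of $E(Q_2(i))$ with exactly one endpoint in $U$ is closed;
\item among the cells in $Q_1(i)$, at least $k^d/4$ are contained in $U$ and at least $k^d/4$ are disjoint from $U$.
\end{itemize}
This event is decreasing. Suppose that the $(3k)^d$ sites whose cells form $Q_1(i)$ include a connected set of good sites that misses at most $k^d/5$ of them. If $B_i$ occurred, this set would include a site whose cell is contained in $U$ and a site whose cell is disjoint from $U$. The long paths of these two cells would be connected inside $Q_2(i)$, which is impossible. By Lemma \ref{l:dom} and the first result above, \eqref{e:local} holds for all large $k$, with $c_3>0$ independent of $k$.

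\paragraph{The lattice animals.} Put $m=\lfloor aN/L\rfloor-3$, $M=(2m+1)^{d-1}$ and
$$ \mathbf B\,=\,\big([-m,m]^{d-1}\times[-N,N]\big)\cap\ZZ^d\,. $$
Then $Q_2(i)\subset\C$ for $i\in\mathbf B$, and $(aN/L)^{d-1}\leq M\leq(N/L)^{d-1}$. Let $\mathcal G$ be the family of the $*$-connected subsets of $\mathbf B$ with $M$ elements. For $N$ large,
\begin{equation}
\label{e:animals}
|\mathcal G|\,\leq\,|\mathbf B|\,c_d^M\,\leq\,\exp\big(c_d(N/L)^{d-1}\big)\,.
\end{equation}
We take $\LL=\{L\}$ and $\W_L=\{(W(\Gamma),B(\Gamma)):\Gamma\in\mathcal G\}$, with $C_3=1$ and $c_4=a^{d-1}/2$. Condition $(c)$ holds for large $k$ by Lemma \ref{l:pairs}. Condition $(d)$ holds as soon as $L^{d-2}\geq c_d/\eta$.

\paragraph{The exceptional event.} Call a site $x$ \emph{regular} if all the sites $y$ with $\|y-x\|\leq1$ are good. Call a block \emph{clean} if at least half of its sites are regular. Let $\N$ be the event that some $\Gamma\in\mathcal G$ contains at least $M/2$ blocks that are not clean.

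Say that $x$ is \emph{inner} if $\Lambda_2(x)\subset V_N$. If $\Lambda_2(x)$ is disjoint from $V_N$, all its edges are open and $x$ is good. The boundary of $R_N$ is contained in $2d$ hyperplanes, so a block has at most $c_dk^{d-1}$ sites of neither kind. A block that is not clean contains at least $3^{-d}(k^d/2-2dk^{d-1})$ bad sites. For large $k$, it therefore contains at least $3^{-d}k^d/4$ bad inner sites. On $\N$, the $Mk^d$ sites of some $\Gamma\in\mathcal G$ thus include at least $3^{-d}Mk^d/8$ bad inner sites. By Lemma \ref{l:dom}, \eqref{e:p} and \eqref{e:animals},
$$ \EE\,\Phi_N^J(\N)\,\leq\,|\mathcal G|\,e^{-Mk^d}\,\leq\,\exp\Big(-\big(a^{d-1}\ell^{1-d}k-c_d\big)N^{d-1}\Big)\,. $$
Condition $(b)$ follows when $k$ is large in terms of $K$. All the requirements on $k$ can be met with $L\leq C_2\,\eta^{-1/(d-2)}$.

\paragraph{The covering.} It remains to prove $(a)$. Suppose that $D_N$ occurs. We first modify $U_0$ so that it is constant on the cells of regular sites.

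Let $x$ be a good site with $\Lambda_2(x)\subset\C$. By Lemma \ref{l:column}, the long paths of $\Lambda(x)$ are all inside $U_0$ or all outside it. In the first case we call $x$ \emph{positive}. Of two such good sites at distance $1$, both are positive or neither is. Call an open cluster \emph{small} if its diameter is less than $\ell/4$. Define $U$ as follows.
\begin{itemize}
\item A vertex whose cluster is not small belongs to $U$ if and only if it belongs to $U_0$.
\item A small cluster is put inside $U$ if its first vertex, in lexicographic order, lies in the cell of a positive site. Otherwise it is put outside $U$.
\end{itemize}
By Lemma \ref{l:column}, every edge of $E(\C)$ with exactly one endpoint in $U$ is closed.

Let $x$ be regular with $\Lambda_3(x)\subset\C$, and let $z\in\Lambda(x)$. If the cluster of $z$ is not small, then $z$ is connected inside $\Lambda_1(x)$ to a long path, hence inside $\Lambda_2(x)$ to the long paths of $\Lambda(x)$. If it is small, its first vertex lies in the cell of a good site at distance at most $1$ from $x$. In both cases, $z\in U$ if and only if $x$ is positive. Thus $\Lambda(x)$ is contained in $U$ or disjoint from it.

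Give a block $i\in\mathbf B$ the label $+$ if at least $k^d/4$ of its cells are contained in $U$, and the label $-$ otherwise. A clean block with label $-$ has at least $k^d/4$ cells disjoint from $U$. Therefore
\begin{equation}
\label{e:split}
\text{if $i$ is clean, has label $-$ and has a neighbor with label $+$, then $B_i$ occurs.}
\end{equation}
The top layer of $\mathbf B$ has label $+$ and the bottom layer has label $-$. Let $S$ be the connected component of blocks of label $+$ containing the top layer, and $S'$ the component of $\mathbf B\setminus S$ containing the bottom layer. Both $S'$ and $\mathbf B\setminus S'$ are connected. Hence the blocks of $S'$ having a neighbor in $S$ form a $*$-connected set. They have label $-$, and they meet each of the $M$ vertical lines of $\mathbf B$. So this set contains some $\Gamma\in\mathcal G$. Outside $\N$, at least $M/2\geq c_4(N/L)^{d-1}$ blocks of $\Gamma$ are clean, and $B(\Gamma)$ occurs by \eqref{e:split}. This proves Proposition \ref{p:loc} for $d\geq3$. \qed

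\subsection{Proof of the localization II: case $d=2$}

A dual edge is called closed if it crosses a closed edge. The site of a dual vertex $z$ is $\lfloor z/\ell\rfloor$. Say that a site $x$ is \emph{cut} if a closed dual path joins a dual vertex of site $x$ to a dual vertex whose site is at distance $7$ from $x$. This event is decreasing and depends only on $E(\Lambda_8(x))$.

Suppose that the $32$ sites $y$ at distance $4$ from $x$ are good. Joining the long paths of consecutive cells inside the squares $\Lambda_2(y)$, we get an open loop in $\Lambda_6(x)\setminus\Lambda_1(x)$ that winds once around $\Lambda(x)$. Then $x$ is not cut. Hence $x$ is cut with probability at most $32\,\eps(\ell)$ under $\EE\,\Phi^{J,0}_{E(\Lambda_8(x))}$.

Fix $\ell$ such that $4\,(32\,\eps(\ell))^{1/289}\leq e^{-1}$. Among any $t$ sites, at least $t/289$ are at mutual distance at least $17$. By \eqref{e:prod},
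\begin{equation}
\label{e:peierls}
\EE\,\Phi\big(\text{some self-avoiding path of $t$ cut sites starts at $x$}\big)\,\leq\,e^{-t}\,.
\end{equation}
Here $\Phi$ is $\Phi_N^J$, or a free measure on a set containing all the edges involved.

\paragraph{The local events and the exceptional event.} Let $B_i$ be the event that a self-avoiding path of $k$ cut sites starts in the block $i$. It is decreasing and depends only on $E(Q_2(i))$. By \eqref{e:peierls} its averaged probability is at most $k^2e^{-k}$, so \eqref{e:local} holds for large $k$ with $c_3=1/(2\ell)$. Let $\N$ be the event that a self-avoiding path of $\lceil2KN\rceil$ cut sites starts in $[-2N,2N]^2$. By \eqref{e:peierls}, condition $(b)$ holds for large $N$.

Suppose that $D_N\setminus\N$ occurs. By Lemma \ref{l:column}, the rectangle $\C\cap\{|z_2|\leq4N\}$ has no open crossing from top to bottom. So a closed dual path crosses it from left to right, and this path crosses only edges of $E_N$. All the sites that it visits are cut. Erasing loops, we get a self-avoiding nearest-neighbor path $x_0,\dots,x_T$ of cut sites with
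\begin{equation}
\label{e:path}
x_0\in[-2N,2N]^2\,,\qquad T\leq2KN\,,\qquad|(x_T-x_0)\cdot e_1|\geq aN/\ell\,,
\end{equation}
where $e_1=(1,0)$. For any fixed $k$ and $N$ large, $B_i$ occurs for every block $i$ visited by this path.

\paragraph{Choice of the scale.} The next argument is an elementary form of the square function estimate for rectifiable curves, see Jones \cite{Jones}. Let $r$ be a large integer, and put
$$ j_0\,=\,\lceil6K\ell r^2/a\rceil\,,\qquad\LL\,=\,\{\ell r^j\,:\,1\leq j\leq j_0\}\,. $$
Let $T'$ be a multiple of $r^{j_0+1}$ in $[2KN,3KN]$, and set $x_t=x_T$ for $T\leq t\leq T'$. For integers $0\leq t<T'$, let $u(t)=x_{t+1}-x_t$. Let $u_j(t)$ be the mean of $u$ over the interval $[sr^j,(s+1)r^j[$, $s\in\ZZ$, that contains $t$. The functions $u_j$ are successive orthogonal projections of $u$, so
$$ \sum_{j=1}^{j_0}\ \sum_{0\leq t<T'}\|u_j(t)-u_{j+1}(t)\|_2^2\,\leq\,\sum_{0\leq t<T'}\|u(t)\|_2^2\,\leq\,T'\,. $$
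Choose $j\leq j_0$ for which the inner sum is at most $T'/j_0$. Put $k=r^j$ and $L=k\ell$.

Call an interval $I=[srk,(s+1)rk[$ \emph{straight} if $\sum_{t\in I}\|u_j(t)-u_{j+1}(t)\|_2^2\leq|I|/r^2$. The other intervals have total length at most $r^2T'/j_0\leq aN/(2\ell)$. By \eqref{e:path}, the first coordinate of $x_t$ takes at least $aN/(2\ell)$ distinct values during the straight intervals. Thus at least $aN/(2L)$ distinct blocks are visited during these intervals.

On a straight interval, the Cauchy--Schwarz inequality gives $\sum_{t\in I}\|u_j(t)-u_{j+1}(t)\|_2\leq k$. If $t\in I$ is a multiple of $k$, then
$$ x_t-x_{srk}-\frac{t-srk}{rk}\big(x_{(s+1)rk}-x_{srk}\big)\,=\,\sum_{srk\leq t'<t}\big(u_j(t')-u_{j+1}(t')\big)\,. $$
Hence, for every $t\in I$, the site $x_t$ is within distance $2k$ of the segment $[x_{srk},x_{(s+1)rk}]$.

\paragraph{The covering.} For $L=k\ell\in\LL$, consider the sequences of blocks $(i_s)_{0\leq s\leq T'/(rk)}$ such that $\|i_0\|\leq2N$ and $\|i_{s+1}-i_s\|\leq r$. With each of them associate the set $\Gamma$ of the blocks within distance $4$ of the polygonal line through the points $i_s$. Then
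$$ |\Gamma|\,\leq\,c_d\,r\,\frac{T'}{rk}\,\leq\,C_3\,\frac NL\,,\qquad\text{with }C_3=3c_dK\ell\,. $$
Let $\W_L$ be the family of the resulting pairs $(W(\Gamma),B(\Gamma))$, with $c_4=a/2$. For the scale chosen above and the sequence $i_s=\lfloor x_{srk}/k\rfloor$, the set $\Gamma$ contains all the blocks visited during the straight intervals. So $B(\Gamma)$ occurs, which proves $(a)$.

Since $k\geq r$, condition $(c)$ holds for large $r$ by Lemma \ref{l:pairs}. The constant $c_1$ does not depend on $K$ or $r$, and $C_1$ does not depend on $r$. Finally,
$$ \log|\W_L|\,\leq\,2\log(4N+1)+\frac{2T'}{rk}\log(2r+1)\,\leq\,2\log(4N+1)+6K\ell\,\frac{\log(2r+1)}r\,\frac NL\,. $$
Condition $(d)$ follows by taking $r$ large in terms of $K$ and $\eta$, and then $N$ large. This completes the proof of Proposition \ref{p:loc}. \qed

\section{Tilting the couplings}
\label{s:tilt}

\subsection{Preliminary lemmas}

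Let $\A$ be a decreasing event containing the configuration in which exactly the edges of $E_N$ are closed. Then $F(J)=-\log\Phi_N^J(\A)$ is finite for all $J$. We first show that the influence of an edge on $F$ hardly depends on its own coupling.

\begin{lem}
\label{l:edge}
For each edge $e$ there exists $s_e=s_e(J)\in[0,1]$, not depending on $J_e$, such that
$$ \beta e^{-\beta}s_e\,\leq\,\frac{\partial F}{\partial J_e}\,\leq\,\min(\beta e^\beta s_e,\beta)\,,\qquad\Phi_N^J(\omega_e)-\Phi_N^J(\omega_e\,|\,\A)\,\leq\,e^\beta s_e\,. $$
\end{lem}

\begin{proof}
For $e\notin E_N$, take $s_e=0$. For $e\in E_N$, put $y=e^{\beta J_e}-1$. The total weight of all configurations and the total weight of $\A$ are affine in $y$. We write them $\mathcal Z(1+zy)$ and $\mathcal Z'(1+z'y)$, with $\mathcal Z,\mathcal Z'>0$. Then
$$ \Phi_N^J(\omega_e)=\frac{zy}{1+zy}\,,\qquad\Phi_N^J(\omega_e\,|\,\A)=\frac{z'y}{1+z'y}\,. $$
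Opening $e$ does not increase the number of clusters, so $z\leq1$. The FKG inequality, applied with any $y>0$, gives $0\leq z'\leq z$. With $s_e=z-z'$, we have
$$ \frac{\partial F}{\partial J_e}=\frac{\beta(1+y)\,s_e}{(1+zy)(1+z'y)}\,,\qquad\Phi_N^J(\omega_e)-\Phi_N^J(\omega_e\,|\,\A)=\frac{y\,s_e}{(1+zy)(1+z'y)}\,. $$
The bounds follow from $1\leq1+z'y\leq1+zy\leq1+y\leq e^\beta$ and $(1+y)s_e\leq 1+zy$.
\end{proof}

The next lemma is a localized relative of the differential inequalities of Grimmett and Piza \cite{GP}. Its point is that $\A$ may depend on edges outside $W$.

\begin{lem}
\label{l:entropy}
If $\A\subset B$, where $B$ depends only on the finite set of edges $W$, then
$$ -\log\Phi_N^J(B)\,\leq\,e^{2\beta}\sum_{e\in W}s_e\,. $$
\end{lem}

\begin{proof}
Write $\Phi=\Phi_N^J$ and $\mu=\Phi(\cdot\,|\,\A)$, and enumerate $W\cap E_N$ as $e_1,\dots,e_n$. Let $p_i$ and $p_i'$ be the conditional probabilities that $e_i$ is open given $\omega_{e_1},\dots,\omega_{e_{i-1}}$, under $\Phi$ and under $\mu$ respectively.

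The conditioned measure $\Phi$ is again a random-cluster measure. So $p_i$ is an increasing function of $\omega$, we have $p_i\leq1-e^{-\beta}$, and the FKG inequality gives $p_i'\leq p_i$. The relative entropy of the two Bernoulli laws is therefore
$$ p_i'\log\frac{p_i'}{p_i}+(1-p_i')\log\frac{1-p_i'}{1-p_i}\,\leq\,\log\frac{1-p_i'}{1-p_i}\,\leq\,e^\beta(p_i-p_i')\,. $$
By the FKG inequality again, $\mu(p_i)\leq\Phi(p_i)=\Phi(\omega_{e_i})$, while $\mu(p_i')=\mu(\omega_{e_i})$. The chain rule and Lemma \ref{l:edge} give
$$ H(\mu_W\,|\,\Phi_W)\,\leq\,e^\beta\sum_{i=1}^n\big(\Phi(\omega_{e_i})-\mu(\omega_{e_i})\big)\,\leq\,e^{2\beta}\sum_{e\in W}s_e\,, $$
where $\mu_W$ and $\Phi_W$ are the marginals on $W$. Since $\mu_W(B)=1$, inequality \eqref{e:var} shows that the left-hand side is at least $-\log\Phi(B)$.
\end{proof}

\subsection{The effect of the tilt}

Given a finite set of edges $W$ and $\delta\in[0,1]$, let $\PP_\delta$ be the product law under which $J_e$ has distribution $G_\delta(dx)\propto e^{\delta x}G(dx)$ for $e\in W$, and distribution $G$ otherwise. For $c_1,\lambda>0$, put
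\begin{equation}
\label{e:kappa}
\kappa\,=\,\frac{c_1\,\beta\,\Var(G)}{(1+\lambda)\,e^{1+3\beta+\lambda\beta}}\,.
\end{equation}

\begin{prop}
\label{p:tilt}
Let $B$ be a decreasing event depending only on $W$, with $\EE\,\Phi_W^{J,0}(B)\leq e^{-c_1N^{d-1}}$. Let $X=\Phi_N^J(D_N\cap B)$. Then for every $\delta\in[0,1]$,
$$ \EE_\delta[X^\lambda]\,\leq\,e^{-\lambda\kappa\delta N^{d-1}}\,\EE[X^\lambda]\,. $$
\end{prop}

\begin{proof}
Either $X$ vanishes identically, or the two lemmas apply to $\A=D_N\cap B$. In the second case, put $Y=X^\lambda=e^{-\lambda F}$. Let $\mu$ be the law with density $Y/\EE_\delta[Y]$ with respect to $\PP_\delta$, and define
$$ g(\delta)\,=\,-\log\EE_\delta[Y]\,,\qquad\Sigma\,=\,\sum_{e\in W}\mu(s_e)\,. $$
We shall bound $g'(\delta)$ from below in terms of $\Sigma$, and then bound $\Sigma$ from below.

We have $g'(\delta)=-\sum_{e\in W}\Cov_\delta(Y,J_e)/\EE_\delta[Y]$. Fix all the couplings except $J_e$, and denote by $\EE^e$ the integration over $J_e$ with law $G_\delta$. By Lemma \ref{l:edge}, $Y\geq e^{-\lambda\beta}\EE^e[Y]$ for every value of $J_e$. Hence
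$$ -\frac{\partial Y}{\partial J_e}\,\geq\,\lambda\beta e^{-\beta-\lambda\beta}s_e\,\EE^e[Y]\qquad\text{on }[0,1]\,. $$
Introducing an independent copy $J_e'$ of $J_e$, we can write the conditional covariance of $-Y$ and $J_e$ as the expectation of $\frac12(Y(J_e)-Y(J_e'))(J_e'-J_e)$. It is thus at least $\Var(G_\delta)$ times the right-hand side above. Moreover $\Var(G_\delta)\geq e^{-1}\Var(G)$, because $dG_\delta/dG\geq e^{-1}$. Since $s_e$ does not depend on $J_e$, integrating over the other couplings gives
\begin{equation}
\label{e:gprime}
g'(\delta)\,\geq\,\lambda\beta\,e^{-1-\beta-\lambda\beta}\Var(G)\,\Sigma\,.
\end{equation}

Let $\varphi(J)=\Phi_W^{J,0}(B)$, which depends only on the couplings in $W$. By \eqref{e:free}, $\varphi\geq\Phi_N^J(B)$, so Lemma \ref{l:entropy} gives
$$ \mu(-\log\varphi)\,\leq\,e^{2\beta}\,\Sigma\,. $$
As a function of $J_e$, $\log Y$ oscillates by at most $\lambda\beta e^\beta s_e\leq\lambda e^{2\beta}s_e$. By \eqref{e:tensor} and \eqref{e:osc},
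$$ H\big(\mu_W\,|\,(\PP_\delta)_W\big)\,\leq\,\lambda e^{2\beta}\,\Sigma\,. $$
Finally, $\varphi$ is non-increasing in $J$ and $G_\delta$ stochastically dominates $G$, so $\EE_\delta[\varphi]\leq\EE[\varphi]\leq e^{-c_1N^{d-1}}$. Inequality \eqref{e:var} now yields
$$ c_1N^{d-1}\,\leq\,-\log\EE_\delta[\varphi]\,\leq\,(1+\lambda)\,e^{2\beta}\,\Sigma\,. $$
Together with \eqref{e:gprime}, this shows that $g'\geq\lambda\kappa N^{d-1}$ on $[0,1]$. It remains to integrate.
\end{proof}

\section{The strict inequality}
\label{s:end}

\subsection{Proof of Theorem \ref{t:main}}

Fix $0<\theta<\lambda$, and let $\bar\tau=\sup_{\v}\tq(\v)$. Take $c_1$ from Proposition \ref{p:loc} and $\kappa$ from \eqref{e:kappa}. Since $G$ is not a Dirac mass, $\kappa>0$. We choose the other parameters in the following order. First we set $K=\max(1,\theta)(\bar\tau+1)$, which determines $C_1$. Then we set
$$ \rho\,=\,\min\Big(1,\frac{4\kappa(\lambda-\theta)}{C_1}\Big)\,,\qquad\eta\,=\,\min\Big(1,\frac{\theta\kappa\rho}{4(1+\theta)}\Big)\,, $$
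which determines $\LL$. None of these depends on $\v$ or $N$.

Let $L\in\LL$, $(W,B)\in\W_L$, $X=\Phi_N^J(D_N\cap B)$ and $\delta=\rho/L$. H\"older's inequality, with $\alpha=\lambda/(\lambda-\theta)$, gives
$$ \EE[X^\theta]\,=\,\EE_\delta\Big[X^\theta\frac{d\PP}{d\PP_\delta}\Big]\,\leq\,\EE_\delta[X^\lambda]^{\theta/\lambda}\ \EE\Big[\Big(\frac{d\PP}{d\PP_\delta}\Big)^{\alpha-1}\Big]^{1/\alpha}\,. $$
By Hoeffding's lemma, $\log\EE[e^{tJ_e}]\leq t\,\EE[J_e]+t^2/8$ for all real $t$. The last factor is therefore
$$ \Big(\EE[e^{-(\alpha-1)\delta J_e}]\ \EE[e^{\delta J_e}]^{\alpha-1}\Big)^{|W|/\alpha}\,\leq\,\exp\Big(\frac{\theta\delta^2|W|}{8(\lambda-\theta)}\Big)\,\leq\,\exp\Big(\frac{\theta\kappa\rho\,N^{d-1}}{2L}\Big)\,, $$
where we used $(c)$ and the definition of $\rho$. By Proposition \ref{p:tilt} and the inequality $X\leq Z_N$, we obtain
\begin{equation}
\label{e:one}
\EE[X^\theta]\,\leq\,\EE[Z_N^\lambda]^{\theta/\lambda}\exp\Big(-\frac{\theta\kappa\rho\,N^{d-1}}{2L}\Big)\,.
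\end{equation}

We now sum over the possible locations. For non-negative numbers, $(t_1+\dots+t_n)^\theta\leq n^\theta\sum t_i^\theta$. Applying this twice, we deduce from $(a)$ that
$$ Z_N^\theta\,\leq\,(|\LL|+1)^\theta\Bigg(\Phi_N^J(\N)^\theta+\sum_{L\in\LL}|\W_L|^\theta\sum_{(W,B)\in\W_L}\Phi_N^J(D_N\cap B)^\theta\Bigg)\,. $$
By $(b)$ and Jensen's inequality,
$$ \EE[\Phi_N^J(\N)^\theta]\,\leq\,e^{-\min(1,\theta)KN^{d-1}}\,=\,e^{-\theta(\bar\tau+1)N^{d-1}}\,. $$
By $(d)$ and the choice of $\eta$, we have $|\W_L|^{1+\theta}\leq\exp(\theta\kappa\rho N^{d-1}/(4L))$. Using \eqref{e:one}, we get
$$ \EE[Z_N^\theta]\,\leq\,(|\LL|+1)^\theta\Bigg(e^{-\theta(\bar\tau+1)N^{d-1}}+\EE[Z_N^\lambda]^{\theta/\lambda}\sum_{L\in\LL}\exp\Big(-\frac{\theta\kappa\rho\,N^{d-1}}{4L}\Big)\Bigg)\,. $$
Let $N$ go to infinity. Since $\tau^\lambda(\v)/\lambda\leq\bar\tau$, we conclude that for every $\v$,
\begin{equation}
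\label{e:gap}
\frac{\tau^\theta(\v)}\theta\,\geq\,\frac{\tau^\lambda(\v)}\lambda+\min\Big(1,\frac{\kappa\rho}{4\max\LL}\Big)\,.
\end{equation}
This is the first assertion. The second one follows, because $\tau^\theta/\theta\leq\tq$.

Suppose finally that $d\geq3$ and $\lambda\leq1$, and take $\theta=\lambda/2$. Then $K$, $C_1$ and $C_2$ do not depend on $\lambda$, and $\kappa$ is bounded below by a positive constant. Hence $\rho\geq c\lambda$, $\eta\geq c\lambda^2$ and $\max\LL\leq C\lambda^{-2/(d-2)}$. Inequality \eqref{e:gap} gives \eqref{e:quant}. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:rate}]
We omit $\v$. Theorems \ref{t:old} and \ref{t:main} give $\tm\leq\ta<\tq$. Let $\lambda>0$ and $\Delta_\lambda=\tq-\tau^\lambda/\lambda>0$. By \eqref{e:legendre}, there exists a real number $\eps_\lambda$ such that
$$ I(\tq-\eps_\lambda)\,\leq\,\lambda\,(\eps_\lambda-\Delta_\lambda/2)\,. $$
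Since $I\geq0$, we have $\eps_\lambda\geq\Delta_\lambda/2$. Since $I$ is convex and vanishes at $\tq$, it follows that
$$ I(\tq-\eps)\,\leq\,\lambda\eps\qquad\text{for all }0\leq\eps\leq\Delta_\lambda/2\,. $$
As $\lambda$ is arbitrary, $I(\tq-\eps)=o(\eps)$. For $d\geq3$, we use \eqref{e:quant} and choose $\lambda=(2\eps/c)^{(d-2)/d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pin}]
Write $H_N=H(\widehat\PP_N\,|\,\PP)$. Inequality \eqref{e:var} and its case of equality give
$$ -\log\EE[Z_N^{1/2}]\,\leq\,\tfrac12\,\widehat\EE_N[F_N]+H_N\,,\qquad-\log\EE[Z_N]\,=\,\widehat\EE_N[F_N]+H_N\,. $$
Therefore $\liminf H_N/N^{d-1}\geq2\tau^{1/2}(\v)-\tau^1(\v)$, which is positive by Theorem \ref{t:main}. Now apply Lemma \ref{l:edge} with $\A=D_N$. As a function of $J_e$, $F_N$ oscillates by at most $\beta e^\beta s_e\leq e^{2\beta}\,\partial F_N/\partial J_e$. By \eqref{e:tensor} and \eqref{e:osc},
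$$ H_N\,\leq\,\frac{e^{4\beta}}8\,\widehat\EE_N\Bigg[\sum_{e\in E_N}\Big(\frac{\partial F_N}{\partial J_e}\Big)^2\Bigg]\,, $$
which proves the second assertion.
\end{proof}

\end{document}
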